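\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\bs}{\setminus}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Strong shift equivalence and continuation]{Strong shift equivalence and continuation of isolated invariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
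We prove that the pointed space maps of two filtration pairs for an
isolated invariant set are strong shift equivalent through finite
complexes. This refines the discrete Conley index to a complete
invariant: two isolated invariant sets in $\R^n$ have the same refined
index if and only if they are related by continuation after contracting
directions are added. For $n\ge2$ it suffices to add $n+7$ directions,
and $\lfloor n/2\rfloor-1$ may be needed. The difference between the two
indices is described by a Nil group. The Conley index itself is complete
in this sense for $n\le2$, and is not for $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

The Conley index of an isolated invariant set $S$ is useful because it
does not change under continuation. For a continuous map $f$, Franks and
Richeson \cite{FR} obtain it from a filtration pair $P=(N,L)$ and the
induced map $f_P$ on $N/L$. Their main result, Theorem 4.3, says that any
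two such maps are shift equivalent. The index $h(S)$ is the resulting
shift equivalence class in the homotopy category. It agrees with
Szymczak's index \cite{Sz}, which has been regarded as the most general
form of the index for maps (see \cite[Section 2]{MW}). Later work has
rebuilt the theory without index pairs \cite{Mo}, and has extracted more
tractable invariants from $h(S)$ \cite{We,MW}.

Conley asked to what extent sets with the same index are related by
continuation \cite[IV.8.1.A]{C}. For flows there are partial converses
due to Reineck \cite{Re} and Kvalheim \cite{Kv}, and there are
obstructions coming from the position of the sets in the phase space
\cite{MRS}. In this paper we show that filtration pairs carry more
information than their shift equivalence class. We use it to answer
Conley's question for maps of Euclidean spaces, up to the addition of
contracting directions.

Our first step is to strengthen the theorem of Franks and Richeson. On a
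smooth manifold, or any locally compact polyhedron, two pointed space
maps for $S$ are joined by a chain of moves $sr\leadsto rs$ in which
every intermediate space is a finite complex (Theorem \ref{sse}). In the
language of Williams \cite{Wi}, they are strong shift equivalent. We call
the class of $f_P$ under this relation, in the homotopy category of
finite complexes, the \emph{strong index} of $S$. It is invariant under
continuation, and it amounts to the simple homotopy type of the mapping
torus of $f_P$, suitably marked.

We then show that no further improvement is possible. Two isolated
invariant sets in $\R^n$, $n\ge2$, have the same strong index if and only
if they become related by continuation in $\R^{2n+7}$ when the new
coordinates are contracted (Theorem \ref{complete}). Every class occurs,
and there is a corresponding result for continuation through
diffeomorphisms. The extra coordinates cannot be avoided, since some
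pairs of sets require dimension at least $n+\lfloor n/2\rfloor-1$
(Theorem \ref{lower}). Thus the number of extra coordinates needed grows
linearly with $n$. We do not determine its exact value.

Finally, we describe the strong indices lying over a given Conley index
in terms of a Nil group (Theorem \ref{fiber}). This is a topological
counterpart of a theorem of Boyle and Schmieding on matrices over rings
\cite{BS}. It follows that the two indices are equivalent for maps of the
line and the plane. It also follows, in every dimension, that $h(S)=0$
exactly when $S$ continues to the empty set after contracting directions
are added. In $\R^3$, however, infinitely many sets with different strong
indices share one Conley index (Theorem \ref{example}).

\section{Filtration pairs and continuation}

Let $M$ be a locally compact metric space, $U\subset M$ an open set and
$f:U\to M$ a continuous map. A \emph{solution} is a sequence
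$(x_j)_{j\in\Z}$ with $f(x_j)=x_{j+1}$. For $N\subset U$, the union of
the solutions contained in $N$ is denoted $\Inv N$. A compact set $S$ is
an \emph{isolated invariant set} if $S=\Inv N\subset\Int N$ for some
compact $N$, which is then an \emph{isolating neighborhood}. An isolating
neighborhood remains one for all maps uniformly close to $f$.

\begin{defn}
Let $L\subset N$ be compact subsets of $U$ and put $K=\cl(N\bs L)$. The
pair $P=(N,L)$ is a \emph{filtration pair} for $S=\Inv K$ if
\begin{equation}\label{fp}
f(K)\subset\Int N\qquad\text{and}\qquad f(L)\cap K=\emptyset .
\end{equation}
\end{defn}

These conditions imply $S\subset\Int N\bs L$, so $S$ is isolated. They
are equivalent to the conditions of \cite[Definition 3.1]{FR}, except
that we do not require $N$ and $L$ to be the closures of their interiors.
Every neighborhood of an isolated invariant set contains a filtration
pair for it \cite[Proposition 3.5 and Theorem 3.6]{FR}.

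We write $*$ for the base point of $N/L$, which is an added isolated
point if $L=\emptyset$. The \emph{pointed space map} $f_P:N/L\to N/L$ is
induced by $f$ on $K$ and sends $L$ to $*$. By \eqref{fp} it is
continuous, and it is constant on a neighborhood of $*$.

\begin{defn}
A \emph{continuation} consists of a continuous map
$F(x,t)=(f_t(x),t)$, defined on an open subset of $M\times[0,1]$, and an
isolated invariant set $\Sigma$ of $F$. Write $\Sigma_t$ for the slice of
$\Sigma$ at $t$. We say that $(f,S)$ and $(g,S')$ are \emph{related by
continuation} if there is a continuation with $\Sigma_0=S$,
$\Sigma_1=S'$, $f_0=f$ near $S$ and $f_1=g$ near $S'$.
\end{defn}

Continuations can be concatenated after their domains are shrunk, so this
is an equivalence relation.

If $M=\R^n$ and $d\ge n$, the \emph{stabilization} of $f$ to $\R^d$ is
the map $f\times0:(x,y)\mapsto(f(x),0)$. It has the isolated invariant
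set $S\times\{0\}$, which we again call $S$. Two isolated invariant sets
in Euclidean spaces are \emph{stably related} if their stabilizations to
some $\R^d$ are related by continuation. Any linear contraction could be
used in place of $0$, as one sees by scaling it.

\section{Strong shift equivalence}

Let $\ph:X\to X$ and $\psi:Y\to Y$ be endomorphisms in a category. They
are \emph{shift equivalent} if there are $r:X\to Y$, $s:Y\to X$ and $m$
with $r\ph=\psi r$, $s\psi=\ph s$, $sr=\ph^m$ and $rs=\psi^m$. They are
\emph{elementary equivalent} if $\ph=sr$ and $\psi=rs$ for some $r$ and
$s$. They are \emph{strong shift equivalent} if they are joined by a
finite chain of elementary equivalences. Conjugate maps are elementary
equivalent, and composing along a chain gives a shift equivalence. Unlike
shift equivalence, the strong relation depends on which intermediate
objects are allowed.

From now on a \emph{complex} is a CW complex, and base points are
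vertices. A \emph{polyhedron} is compact unless it is called locally
compact. In a locally compact polyhedron, every compact set has
arbitrarily small polyhedral neighborhoods. A filtration pair is
\emph{polyhedral} if $N$ and $L$ are subpolyhedra. In that case $N/L$ is
a finite complex.

Call a chain of elementary equivalences of pointed spaces
\emph{standard} if two conditions hold. Its intermediate spaces are
finite complexes which are quotients of compact pairs in $M$, and each of
its maps is induced by the identity or by $f$. The resulting shift
equivalence is standard in the sense of \cite{FR}: for some $k$, the map
$r$ sends each $x$ to $f^k(x)$ or to $*$, and similarly for $s$.

We need three lemmas. The first replaces any filtration pair by a
polyhedral one, possibly in a larger space.

\begin{lem}\label{thicken}
Let $M$ be a closed subset of a locally compact polyhedron $E$. Let
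$F:O\to M$ be continuous, where $O$ is open in $E$, and let $f$ be its
restriction to $O\cap M$. Suppose $P=(N,L)$ is a filtration pair for
$(f,S)$ in $M$. Then every neighborhood of $N$ in $E$ contains a
polyhedral filtration pair $Q$ for $(F,S)$ such that $f_P$ and $F_Q$ are
elementary equivalent, by maps induced by the identity and by $F$.
\end{lem}

\begin{proof}
By \eqref{fp} there are small polyhedral neighborhoods $K'$ of $K$ and
$L'$ of $L$ in $E$ with $F(K')\subset N$ and $F(L')\cap K'=\emptyset$.
Put $N'=K'\cup L'$ and $Q=(N',L')$. Since $N\subset\Int N'$, the pair $Q$
satisfies \eqref{fp}. A solution in $K'$ lies in $N$ and misses $L$, so
it lies in $S$. Also $S\subset K'\bs L'$. Hence $Q$ is a filtration pair
for $S$.

Let $r:N/L\to N'/L'$ be induced by inclusion. Let $s:N'/L'\to N/L$ be
induced by $F$ on $K'$; it is well defined because
$F(K'\cap L')\subset N\bs K'\subset L$. Then $sr=f_P$ and $rs=F_Q$.
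\end{proof}

For the rest of this section $M$ is a locally compact polyhedron. In the
next two lemmas $P=(N,L)$ is a polyhedral filtration pair for $S$, and we
put $X=N/L$ and $\ph=f_P$. A closed subset of $X$ containing $*$ is
called \emph{polyhedral} if its preimage in $N$ is a polyhedron. Put
$V_1=\Int\ph^{-1}(*)$ and $V_{j+1}=\ph^{-1}(V_j)$. These open sets
increase, and their union is the \emph{basin} of $*$, the set of points
sent to $*$ by some iterate of $\ph$.

\begin{lem}\label{subquot}
Let $B\subset A\subset X$ be polyhedral, with $\ph(A)\subset\Int A$ and
$\ph(B)\subset\Int B$. Suppose that $\ph^m(X)\subset\Int A$ for some $m$
and that $B$ lies in the basin of $*$. Then a standard chain joins $\ph$
to the induced map on $A/B$.
\end{lem}

\begin{proof}
Put $A_m=A$. Suppose $A_{j+1}$ has been chosen with
$\ph^{j+1}(X)\cup\ph(A_{j+1})\subset\Int A_{j+1}$. Let $A_j$ be a
polyhedral neighborhood of $\ph^j(X)\cup A_{j+1}$ so small that
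$\ph(A_j)\subset\Int A_{j+1}$. The induction continues and ends with
$A_0=X$. The inclusion $A_{j+1}\to A_j$ and the map $\ph:A_j\to A_{j+1}$
form an elementary equivalence. This joins $X$ to $A$.

By compactness $B\subset V_l$ for some $l$; put $B_l=B$. Suppose $j\ge1$,
$B_{j+1}\subset V_{j+1}$ and $\ph(B_{j+1})\subset\Int B_{j+1}$. Let $B_j$
be a polyhedral neighborhood of $\ph(B_{j+1})$ in $V_j\cap\Int B_{j+1}$.
Then $\ph(B_j)\subset\Int B_j$, so this induction also continues. Put
$B_0=\{*\}$. For $0\le j<l$ we have
$\ph(B_{j+1})\subset B_j\subset B_{j+1}$. Hence the quotient map
$A/B_j\to A/B_{j+1}$ and the map $A/B_{j+1}\to A/B_j$ induced by $\ph$
form an elementary equivalence. This joins $A$ to $A/B$.
\end{proof}

\begin{lem}\label{inside}
Let $Q=(N',L')$ be a polyhedral filtration pair for $S$ such that
$N'\subset\Int(N\bs L)$ and $L'$ lies in the basin of $*$ in $X$. Then a
standard chain joins $f_P$ to $f_Q$.
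\end{lem}

\begin{proof}
Choose $l$ with $L'\subset V_l$, and a polyhedral neighborhood $C_l$ of
$L'\cup\{*\}$ in $V_l$. For $j=l-1,\dots,1$ choose a polyhedral
neighborhood $C_j$ of $\ph(C_{j+1})$ in $V_j$. The union $B$ of the $C_j$
lies in the basin, and $L'\cup\ph(B)\subset\Int B$. Put $A=N'\cup B$. By
\eqref{fp} for $Q$ we have $\ph(A)\subset\Int A$.

The set $\Lambda=\bigcap_j\ph^j(X)$ satisfies $\ph(\Lambda)=\Lambda$. So
a point $z\ne*$ of $\Lambda$ has a backward orbit $z_{-1},z_{-2},\dots$,
and this orbit lies in the compact set $X\bs V_1\subset N\bs L$. Each of
its limit points lies on a solution in $X\bs V_1$, hence in
$S\subset\Int N'$. Therefore some $z_{-j}$ is in $A$, and so
$z\in\Int A$. Thus $\Lambda\subset\Int A$, and $\ph^m(X)\subset\Int A$
for large $m$. Lemma \ref{subquot} now joins $f_P$ to the induced map on
$A/B=N'/(N'\cap B)$.

Let $B'$ be the image of $N'\cap B$ in $N'/L'$, together with $*$. Since
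$L'\cup\ph(B)\subset\Int B$, we have $f_Q(B')\subset\Int B'$. No point of
$B$ stays in $N'\bs L'$ forever, so $B'$ lies in the basin of $*$ for
$f_Q$. Lemma \ref{subquot}, applied to $B'\subset N'/L'$, joins $f_Q$ to
the same map on $N'/(N'\cap B)$.
\end{proof}

\begin{thm}\label{sse}
Let $S$ be an isolated invariant set of a continuous map on an open
subset of a locally compact polyhedron. If $P$ and $P'$ are filtration
pairs for $S$, then a standard chain joins $f_P$ to $f_{P'}$. In
particular, these maps are strong shift equivalent through finite
complexes.
\end{thm}

\begin{proof}
By Lemma \ref{thicken} with $E=M$, we may assume that $P=(N,L)$ and
$P'=(N',L')$ are polyhedral. We may also choose a polyhedral filtration
pair $(N_0,L_0)$ for $S$ inside $\Int(N\bs L)\cap\Int(N'\bs L')$. Put
$K_0=\cl(N_0\bs L_0)$.

Inductively, let $N_{j+1}\subset\Int N_j$ be a polyhedral neighborhood of
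$f(N_j\cap K_0)$ lying within distance $1/(j+1)$ of that set. This is
possible because $f(N_j\cap K_0)\subset\Int N_j$ at each stage. Every
$N_j$ contains $S$, and $Q_j=(N_j,N_j\cap L_0)$ is a filtration pair for
$S$. By compactness, $N_\infty=\bigcap_j N_j$ is contained in
$f(N_\infty\cap K_0)$. So each point of $N_\infty$ has a backward orbit
in $K_0$.

Let $R$ be the compact set of points whose forward orbits stay in
$\cl(N\bs L)$, and define $R'$ similarly. We have shown that
$N_\infty\cap(R\cup R')\subset S$, and $S$ misses $L_0$. Hence
$N_j\cap L_0$ misses $R\cup R'$ for large $j$. It then lies in the basin
of $*$ for both $f_P$ and $f_{P'}$. Lemma \ref{inside} joins each of
these maps to $f_{Q_j}$.
\end{proof}

If polyhedra and finite complexes are replaced by compact sets, the same
proof works in any locally compact metric space and recovers
\cite[Theorem 4.3]{FR}. Lemmas \ref{subquot} and \ref{inside} refine the
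method used there. What matters below is that the intermediate spaces are
finite complexes.

Let $\HH$ be the category of pointed finite complexes and pointed
homotopy classes of maps. The Conley index $h(S)$ is the shift
equivalence class of $f_P$ in $\HH$.

\begin{defn}
The \emph{strong index} $h^s(S)$ is the strong shift equivalence class of
$f_P$ in $\HH$, where $P$ is any filtration pair for $S$ such that $N/L$
is a finite complex.
\end{defn}

By Theorem \ref{sse} this depends only on the germ of $f$ at $S$. In
particular it does not depend on the triangulation of $M$. It determines
$h(S)$.

\begin{thm}\label{cont}
The strong index is invariant under continuation and under stabilization.
\end{thm}

\begin{proof}
Let $(F,\Sigma)$ be a continuation, and fix a parameter $t_0$. Choose a
polyhedral filtration pair $P=(N,L)$ for $(f_{t_0},\Sigma_{t_0})$ with
$N\times\{t_0\}$ in the interior of an isolating neighborhood of
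$\Sigma$. For $t$ near $t_0$, the map $f_t$ satisfies \eqref{fp}, we have
$\Sigma_t\subset K$, and $K\times\{t\}$ lies in the isolating
neighborhood. So $P$ is a filtration pair for $(f_t,\Sigma_t)$. The maps
$(f_t)_P$ form a pointed homotopy, so $h^s(\Sigma_t)$ is locally
constant. For stabilization, apply Lemma \ref{thicken} with $M=\R^n$,
$E=\R^d$ and $F=f\times0$.
\end{proof}

\section{Mapping tori}

Let $\ph$ be a cellular pointed self-map of a finite complex $X$. Its
\emph{mapping torus} $T(\ph)$ is $X\times[0,1]$ with $(x,1)$ identified
to $(\ph(x),0)$. It contains $X=X\times\{0\}$ and the circle $C$ swept
out by $*$. It has a projection $\theta$ to $\R/\Z$, and a semiflow along
the second coordinate.

More generally, a \emph{marked complex} is a finite complex $T$ with a
subcomplex $C=\R/\Z$ and a map $\theta:T\to\R/\Z$ that is the identity on
$C$. A \emph{marked equivalence} is a homotopy equivalence $h:T\to T'$
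with $h(C)\subset C'$ and $\theta'h\simeq\theta$. It can be deformed to
be the identity on $C$, and the homotopy $\theta'h\simeq\theta$ can then
be taken rel $C$. Marked equivalences have marked homotopy inverses.

We use simple homotopy theory as in \cite{Co}, one component at a time.
We also use a theorem of Wall \cite{Wa}. Let $q\ge3$, and let $h$ be a
simple homotopy equivalence between connected finite complexes of
dimension at most $q$, equal to the identity on a common, possibly empty,
subcomplex. Then, rel that subcomplex, $h$ is homotopic to a sequence of
elementary expansions and collapses through complexes of dimension at
most $q+1$.

Given a marked complex $T$, let $\bar T$ be the pullback of the covering
$\R\to\R/\Z$. It has a real-valued \emph{height}, and we let $\delta$ be
the deck transformation that lowers height by $1$. Collapsing the line
over $C$ to a base point gives a pointed complex $\hat T$, on which
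$\delta$ acts. Up to isomorphism, $(\hat T,\delta)$ depends only on the
homotopy class of $\theta$ rel $C$.

\begin{defn}
A \emph{half-space} is a pointed subcomplex $U\subset\hat T$ with
$\delta U\subset U$ which contains some, but not all, of the translates
of each cell other than $*$.
\end{defn}

The half-spaces are the sets $\bigcup_{j\ge0}\delta^jD$, where $D$ is a
finite pointed subcomplex containing a cell from every orbit. Any two
differ by finitely many cells. In $\hat T(\ph)$ the part of height at
most $0$ is a half-space. The semiflow deforms it onto $X$, and this
equivalence conjugates $\delta$ to $\ph$ up to homotopy.

\begin{lem}\label{half}
Let $k\ge\dim T$. Suppose one half-space of $\hat T$ has the pointed
homotopy type of a finite complex of dimension at most $k$. Then they all
do, and the restrictions of $\delta$ to any two are strong shift
equivalent in $\HH$ through complexes of dimension at most $k$.
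\end{lem}

\begin{proof}
If $U$ and $U'$ are half-spaces and $j$ is large, then $U'$ is obtained
from $\delta^jU\cong U$ by attaching finitely many cells. This proves the
first claim. For the second, we may pass through $U\cup U'$ and so assume
$U'\subset U$. The half-spaces $U_j=\delta^jU\cup U'$ start at $U_0=U$
and equal $U'$ for large $j$. The inclusion $U_{j+1}\to U_j$ and the map
$\delta:U_j\to U_{j+1}$ form an elementary equivalence.
\end{proof}

\begin{thm}\label{torus}
Cellular pointed maps $\ph:X\to X$ and $\psi:Y\to Y$ are strong shift
equivalent in $\HH$ if and only if there is a simple marked equivalence
$T(\ph)\to T(\psi)$. If this holds and $\dim X,\dim Y\le n$, where
$n\ge2$, then the chain can be chosen to pass through complexes of
dimension at most $n+2$.
\end{thm}

\begin{proof}
Let $\ph_u$ be a pointed cellular homotopy. Attach $X\times[0,1]^2$ to
$X$ by $(x,0,u)\sim x$ and $(x,1,u)\sim\ph_u(x)$. The result collapses,
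cell by cell, onto each of $T(\ph_0)$ and $T(\ph_1)$. This gives a simple
marked equivalence between them.

Next let $r:X\to Y$ and $s:Y\to X$ be cellular and pointed. Glue their
mapping cylinders along $X$ and $Y$. Projecting the cylinder of $s$ onto
its target gives a map from this complex to $T(sr)$, and projecting the
cylinder of $r$ gives a map to $T(rs)$. The projection of a mapping
cylinder is simple, so both maps are simple equivalences by the sum
theorem \cite[\S\S5, 23]{Co}. Both respect the markings. This proves one
implication.

Conversely, suppose there is a simple marked equivalence. By Wall's
theorem it is realized by expansions and collapses rel $C$, through
complexes of dimension at most $n+2$. Carry $\theta$ along by extension
and restriction. Consider one expansion $T\subset T'$ and a half-space
$U$ of $\hat T$. Lift the added ball so low that its attaching face lies
in $U$, and add this lift and all its lower translates to $U$. We obtain
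a half-space $U'$ of $\hat T'$. The inclusion $U\to U'$ is a homotopy
equivalence commuting with $\delta$. Applying Lemma \ref{half} with
$k=n+2$ at each step, we get the required chain from $\ph$ to $\psi$.
\end{proof}

The simple equivalence between $T(sr)$ and $T(rs)$ is known from Ferry's
treatment of the finiteness obstruction \cite{Fe}. The ordinary homotopy
type of $T(f_P)$ was introduced into Conley index theory by Weilandt
\cite{We}.

\section{Continuation classes}

Let $Z\subset\R^d$ be a pointed polyhedron. Call a pointed map
$\ph:Z\to Z$ \emph{flat} if it is constant near $*$. Every pointed map is
homotopic to a flat one. A \emph{realization} of a flat map $\ph$ is a
continuous extension $F:O\to Z$ to an open neighborhood $O$ of $Z$ in
$\R^d$. Realizations exist because $Z$ is a neighborhood retract. Let
$S(\ph)$ be the union of the solutions of $\ph$ that avoid $*$.

\begin{lem}\label{real}
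If $F$ realizes $\ph$, then $S(\ph)$ is an isolated invariant set of $F$
whose strong index is the class of $\ph$. Realizations of pointed
homotopic flat maps on $Z$ are related by continuation.
\end{lem}

\begin{proof}
Let $V$ be a closed star of $*$, in a fine subdivision, on which $\ph$ is
constant. Then $(Z,V)$ is a filtration pair for $S(\ph)$ in the phase
space $Z$. Since $\ph$ factors through $Z/V$, it is elementary equivalent
to the pointed space map of this pair. The first claim follows from Lemma
\ref{thicken}.

Now let $\ph_t$ be a pointed homotopy between flat maps, with $\ph_0$ and
$\ph_1$ constant on $V$. Choose a pointed homotopy $c_t:Z\to Z$,
preserving $V$, from the identity to a map $c_1$ that collapses a smaller
star $V'$ to $*$. Concatenate $\ph_0c_t$, $\ph_tc_1$ and $\ph_1c_{1-t}$.
This gives a homotopy from $\ph_0$ to $\ph_1$ through maps that are
constant on $V'$.

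As $Z$ is an absolute neighborhood retract, this homotopy extends to a
map from a neighborhood of $Z\times[0,1]$ into $Z$ which agrees near $Z$
with the given realizations at $t=0,1$. The solutions avoiding
$\{*\}\times[0,1]$ are exactly those in the compact set
$(Z\bs\Int V')\times[0,1]$. They therefore form an isolated invariant
set, and we have a continuation.
\end{proof}

We use general position in the following form \cite[Chapter 5]{RS}. If
$D$ is a polyhedron and $d\ge2\dim D+1$, then every piecewise linear
embedding of a subpolyhedron of $D$ in $\R^d$ extends to one of $D$.

\begin{lem}\label{move}
Let $X,Y\subset\R^d$ be polyhedra of dimension at most $k$ that meet only
in their common base point, and let $d\ge2k+3$. If flat maps $\ph$ on $X$
and $\psi$ on $Y$ are elementary equivalent in $\HH$, then their
realizations are related by continuation.
\end{lem}

\begin{proof}
Write $\ph\simeq sr$ and $\psi\simeq rs$, with $r$ cellular and $s$ flat.
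The reduced mapping cylinder of $r$ is obtained from $X\cup Y$ by
attaching cells of dimension at most $k+1$. By simplicial approximation
it is homotopy equivalent, rel $X\cup Y$, to a polyhedron $D$ of
dimension at most $k+1$ (compare \cite[Theorem 2C.5]{H}). By general
position we may take $D\subset\R^d$.

There is a retraction $p:D\to Y$ with $p|X=r$, and the inclusion of $X$
in $D$ is pointed homotopic to $r$. So $sp$ and $rsp$ are homotopic flat
self-maps of $D$. Let $\rho$ retract a neighborhood onto $D$. By Lemma
\ref{real}, $sp\rho$ and $rsp\rho$ are related by continuation. The first
takes values in $X$ and realizes $sr$. The second takes values in $Y$ and
realizes $rs$. Another application of Lemma \ref{real} finishes the
proof.
\end{proof}

\begin{thm}\label{complete}
Let $S$ and $S'$ be isolated invariant sets of continuous maps $f$ and
$g$ on open subsets of $\R^n$, where $n\ge2$. The following are
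equivalent.
\begin{enumerate}
\item $h^s(S)=h^s(S')$.
\item $S$ and $S'$ are stably related.
\item For every $d\ge2n+7$, the stabilizations to $\R^d$ are related by
continuation.
\end{enumerate}
Moreover, every strong shift equivalence class in $\HH$ is the strong
index of an isolated invariant set in some Euclidean space.
\end{thm}

\begin{proof}
The last claim follows from Lemma \ref{real}, since every finite complex
is equivalent to a polyhedron. Clearly (3) implies (2), and (2) implies
(1) by Theorem \ref{cont}. Assume (1), and fix $d\ge2n+7$.

We first show that $f\times0$ agrees near $S$ with a realization. Let
$P=(N,L)$ be a polyhedral filtration pair for $S$ in $\R^n$. Let $v$ be
the last basis vector of $\R^{n+1}\subset\R^d$, and let $vL$ be the cone
on $L$ with vertex $v$. Put $Z=N\cup vL$, with base point $v$. By
\eqref{fp} there is a continuous $\lambda:K\to[0,1]$ equal to $1$ on
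$K\cap L$ and to $0$ on $K\cap f^{-1}(K)$. Define $\ph:Z\to Z$ by
$\ph=v$ on $vL$ and
\[
\ph(x)=(1-\lambda(x))f(x)+\lambda(x)v\qquad(x\in K).
\]
The right side lies in $Z$ because $f(x)\in L$ whenever $\lambda(x)>0$.
The map $\ph$ is flat, and $S(\ph)=S$. It factors through $Z/vL=N/L$,
where it induces $f_P$, so it is elementary equivalent to $f_P$. On a
small compact neighborhood of $S$ in $\R^d$, the map $f\times0$ takes
values in $Z$ and agrees with $\ph$ at points of $Z$. Hence some
realization of $\ph$ equals $f\times0$ near $S$. Construct $Z'$ and
$\ph'$ from $g$ in the same way, with the same vertex $v$.

The quotients $N/L$ for $f$ and $g$ have dimension at most $n$. By
Theorem \ref{torus}, $\ph$ and $\ph'$ are joined by a chain of elementary
equivalences in $\HH$ on complexes $Z=X_0,X_1,\dots,X_l=Z'$ of dimension
at most $n+2$. We may assume that $l\ge2$, that the $X_i$ are polyhedra,
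and that their self-maps are flat. By general position, the inclusion of
$Z\cup Z'$ extends to an embedding of
$(Z\cup Z')\vee X_1\vee\dots\vee X_{l-1}$ in $\R^d$. Lemma \ref{move},
with $k=n+2$, applies to each consecutive pair and gives (3).
\end{proof}

Consequently, any invariant of isolated invariant sets in Euclidean
spaces that survives continuation and stabilization is a function of the
strong index.

Nothing new appears if one insists on diffeomorphisms of the whole space.
Write $f\times\frac12$ for the map $(x,y)\mapsto(f(x),y/2)$.

\begin{thm}
Let $S$ and $S'$ be isolated invariant sets of orientation preserving
diffeomorphisms $f$ and $g$ of $\R^n$, where $n\ge2$, and let $d\ge2n+7$.
Then $h^s(S)=h^s(S')$ if and only if $(f\times\frac12,S)$ and
$(g\times\frac12,S')$ are related by a continuation consisting of
diffeomorphisms of $\R^{2d}$.
\end{thm}

\begin{proof}
One direction follows from Theorem \ref{cont}. For the other, Theorem
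\ref{complete} gives a continuation $f_t$ in $\R^d$ from
$f_0=f\times\frac12$ to $f_1=g\times\frac12$. By Tietze's theorem and
approximation, we may assume that the $f_t$ are smooth maps defined on
all of $\R^d$, with these ends. Let $\mathcal N$ be an isolating
neighborhood of the continuation.

For $\ep,\eta>0$ and any smooth map $k:\R^d\to\R^d$, the H\'enon-like map
\begin{equation}\label{henon}
\Lambda(k)(x,y)=\bigl(k(x+\eta y)-\eta y,\ \ep(x+\eta y)\bigr)
\end{equation}
is a diffeomorphism of $\R^{2d}$. Let $k_a$ be a smooth isotopy from
$f_0$ to the identity. The two paths
\begin{gather*}
(x,y)\mapsto\bigl(f_0(x),\ \ep(ax+\eta y)\bigr),\\
(x,y)\mapsto\bigl(f_0(x+\eta y)+k_a(x)-k_a(x+\eta y),\ \ep(x+\eta y)\bigr),
\end{gather*}
with $0\le a\le1$, lead from $f_0\times\ep\eta$ to $\Lambda(f_0)$. They
consist of diffeomorphisms: in the second, the last coordinate determines
$x+\eta y$, and the first then determines $k_a(x)$. Follow these paths by
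$\Lambda(f_t)$, and then by the corresponding two paths for $f_1$ in
reverse.

As $\ep,\eta\to0$, this family converges uniformly on compact sets to a
reparametrization of $f_t\times0$. So for small $\ep$ and $\eta$ it is a
continuation, isolated by the product of a ball with the reparametrized
$\mathcal N$. It runs from $(f_0\times\ep\eta,S)$ to
$(f_1\times\ep\eta,S')$. Finally, deform the factor $\ep\eta$ to
$\frac12$ at both ends.
\end{proof}

\section{Stabilization}

We now show that the number of extra coordinates in Theorem
\ref{complete} must grow linearly with $n$. In this section cohomology
has coefficients in $\Z/2$, and is reduced for pointed spaces.

The \emph{eventual part} of an endomorphism of a finite dimensional
vector space is the intersection of the images of its powers. Taking
eventual parts is an exact functor. Call a map between spaces with
self-maps an \emph{eventual isomorphism} if it commutes with the
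self-maps and induces an isomorphism on the eventual parts of cohomology.
The maps of a shift equivalence are examples.

\begin{lem}\label{slice}
Let $(F,\Sigma)$ be a continuation in $\R^d$, let $(N,L)$ be a polyhedral
filtration pair for $\Sigma$ in $\R^d\times[0,1]$, and put $X=N/L$. Then
the inclusion of each slice $X_t$ in $X$ is an eventual isomorphism.
\end{lem}

\begin{proof}
For a closed interval $J\subset[0,1]$, the part of $(N,L)$ over $J$ is a
filtration pair for the part of $\Sigma$ over $J$. Let $X_J$ be its
quotient. If $J$ is short enough, the proof of Theorem \ref{cont}
provides a second filtration pair of the form $(N'\times J,L'\times J)$.
For that pair, the inclusion of each slice is a homotopy equivalence. The
standard shift equivalence between the two pairs preserves the parameter,
so it restricts to a shift equivalence on each slice. Hence $X_t\to X_J$
is an eventual isomorphism for all $t\in J$. Now subdivide $[0,1]$ into
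short intervals and apply the Mayer--Vietoris sequence.
\end{proof}

Let $\chi(\Sq)=\sum\chi(\Sq^i)$ be the inverse of the total Steenrod
square. We will use the following form of Thom's obstruction to embedding
\cite{T}.

\begin{lem}\label{thom}
Let $R$ be a compact neighborhood retract in $\R^d\times S^1$. If
$d<n+m-1$, then $\chi(\Sq^m)$ vanishes on $H^{n-m}(R)$.
\end{lem}

\begin{proof}
It suffices to prove this for a compact smooth neighborhood $D$ that
retracts onto $R$. Since $D$ is parallelizable, Wu's formula gives
$\langle\Sq b,[D]\rangle=\langle b,[D]\rangle$ for all
$b\in H^*(D,\partial D)$. Take $b=\chi(\Sq)(y)\,a$, with
$y\in H^{n-m}(D)$ and $a\in H^{d+1-n}(D,\partial D)$. We get
\[
\langle\chi(\Sq^m)(y)\,a,[D]\rangle=\langle y\,\Sq^ma,[D]\rangle=0,
\]
because $m$ exceeds the degree of $a$. Duality gives $\chi(\Sq^m)y=0$.
\end{proof}

\begin{thm}\label{lower}
For every $n\ge4$ there are two isolated invariant sets in $\R^n$ with
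the same strong index whose stabilizations to $\R^d$ are not related by
continuation for any $d<n+\lfloor n/2\rfloor-1$.
\end{thm}

\begin{proof}
Put $m=\lfloor n/2\rfloor$, and embed $\R P^{m-1}$ smoothly in $\R^n$.
Its normal bundle $\nu$ has rank $n-m+1>m$, so it splits as
$\lambda\oplus\nu'$, where $\lambda$ is the tautological line bundle. Let
$Z\subset\R^n$ be the normal sphere bundle. Let $\kappa$ be the
involution of $Z$ given by $-1$ on $\lambda$ and $+1$ on $\nu'$.

The mapping torus $V$ of $\kappa$ is a closed $n$-manifold. It is the
sphere bundle of $(\lambda\otimes\mu)\oplus\nu'$ over
$\R P^{m-1}\times S^1$, where $\mu$ is the M\"obius bundle. The
cohomology of the base injects into that of $V$, since the rank exceeds
the dimension of the base. With $x=w_1(\lambda)$ and $u=w_1(\mu)$ we have
\[
w(V)=\frac{1+x+u}{1+x}=1+u(1+x+\dots+x^{m-1}).
\]
As $u^2=0$, the dual class $\bar w_m(V)$ equals $ux^{m-1}\ne0$. By Wu's
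formula, $\chi(\Sq^m):H^{n-m}(V)\to H^n(V)$ is multiplication by
$\bar w_m(V)$. It is therefore nonzero.

Let $Z'=Z+v$ be a disjoint translate of $Z$, and put $S=Z\cup Z'$. For
$z\in Z$ define
\[
f(z)=z+v,\quad f(z+v)=z,\qquad g(z)=\kappa(z)+v,\quad g(z+v)=\kappa(z).
\]
Extend both maps to a neighborhood of $S$ by composing with a retraction
onto $S$. Their restrictions to $S$ are conjugate, by the identity on $Z$
and $\kappa$ on $Z'$. So their strong indices agree, by Lemma
\ref{thicken} applied to the pair $(S,\emptyset)$.

Suppose $(F,\Sigma)$ is a continuation between their stabilizations to
$\R^d$, and take $X=N/L$ as in Lemma \ref{slice}. For $i=0,1$, a small
polyhedral neighborhood of $\Sigma_i=S$, paired with $\emptyset$, is a
filtration pair that $f_i$ maps into $\Sigma_i$. The standard shift
equivalence from this pair to $X_i$ restricts on $\Sigma_i$ to an iterate
of the homeomorphism $f_i|\Sigma_i$. Together with Lemma \ref{slice},
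this shows that the inclusion of $\Sigma_i\sqcup\{*\}$ in $X$ is an
eventual isomorphism.

In degree $0$, this says that $X$ has exactly two periodic components
$A$ and $A'$ not containing $*$. They are components of $N$, and $F$
interchanges them. Each contains one component of $\Sigma_0$ and one of
$\Sigma_1$. Call these $Z_i\subset A$ and $Z_i'\subset A'$. All four of
these inclusions are eventual isomorphisms for $F^2$.

Form a space $R$ from $A\sqcup A'$ by attaching two cylinders, the $i$th
of which joins $Z_i$ to $Z_i'$ by the translation. Then $R$ embeds in
$\R^d\times\R/4\Z$. Indeed, place $A$ over $[0,1]$, place $A'$ over
$[2,3]$ with its parameter reversed, and perform the translations over
$[1,2]$ and $[3,4]$. Give $R$ the self-map equal to $F^2$ on $A\cup A'$
and to the identity on the cylinders.

Let $Y$ be $A'$ together with cylinder $1$, whose end $Z_1$ is now
attached to $Z_1'$ by $F$. Give $Y$ the analogous self-map. Define
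$q:R\to Y$ to be $F$ on $A$, the identity on $A'$ and on cylinder $1$,
and the projection onto $Z_0'$ on cylinder $0$. This is continuous
because $F|Z_0$ is the translation, and it commutes with the self-maps.

Let $R_0$ be the union of $A$, $A'$ and cylinder $0$. Since $Z_0\to A$ is
an eventual isomorphism, so is the inclusion $A'\to R_0$. Hence so is the
retraction $q:R_0\to A'$. As $q$ identifies $R/R_0$ with $Y/A'$, the map
$q:R\to Y$ is an eventual isomorphism.

Now $F|Z_1$ is the translation composed with $\kappa$. So $Z_1'$ and
cylinder $1$ form a copy of $V$ in $Y$, on which the self-map is the
identity. Since $Y/V=A'/Z_1'$, the inclusion $V\to Y$ is an eventual
isomorphism as well. Thus $H^*(V)$ is isomorphic to the eventual part of
$H^*(R)$, compatibly with Steenrod squares. Hence $\chi(\Sq^m)\ne0$ on
$H^{n-m}(R)$, and Lemma \ref{thom} gives $d\ge n+m-1$.
\end{proof}

\section{The strong index and the Conley index}

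It remains to compare shift equivalence with strong shift equivalence in
$\HH$. Throughout, $\ph$ is a cellular pointed self-map of a finite
complex $X$.

Consider a component of $T(\ph)$, with fundamental group $G$. It
corresponds to a periodic orbit of components of $X$, of period $p$ say,
and $\theta_*(G)=p\Z$. Let $G_0$ be the kernel of $\theta_*$, and put
$G_+=\theta_*^{-1}[0,\infty)$. Sending the elements of positive degree to
$0$ defines a ring homomorphism $\Z[G_+]\to\Z[G_0]$.

\begin{defn}
Let $\Wh(\ph)$ be the direct sum of the Whitehead groups $\Wh(G)$ over
the components of $T(\ph)$. Let $\Nil(\ph)\subset\Wh(\ph)$ be the direct
sum of the images of the groups
\[
\ker\bigl(K_1(\Z[G_+])\to K_1(\Z[G_0])\bigr).
\]
\end{defn}

These kernels are the twisted Nil groups of Farrell and Hsiang \cite{FH}.

The passage from shift equivalence to equivalence of mapping tori is
considered in \cite[Section 5]{We}. It needs care on the components that
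miss $*$, because homotopies there need not fix any point. We handle
these components with the next lemma. Its use of high dimensional tori is
modeled on the proof by Hastings and Heller that homotopy idempotents on
finite dimensional complexes split \cite{HH}.

\begin{lem}\label{hh}
If $e:T(\ph)\to T(\ph)$ is the identity on $X$ and
$\theta e\simeq\theta$, then $e$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Fix a component of $T(\ph)$. Let $W$ be its cover with group $G_0$, and
let $\sigma$ be the deck transformation raising height by $p$. Let
$X_0\subset W$ be a lift of a periodic component of $X$, at height $0$,
and put $X_j=\sigma^jX_0$. Let $W_j$ be the component containing $X_j$ of
the part of $W$ of height at most $jp$. The $W_j$ increase and exhaust
$W$, and $W_j$ deformation retracts onto $X_j$. The lift $\bar e$ of $e$
that fixes $X_0$ commutes with $\sigma$, so it fixes every $X_j$
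pointwise. It suffices to show that $\bar e$ is a weak equivalence.

Choose $x_0\in X_0$ and put $x_j=\sigma^jx_0$. Let $\gamma_0$ be a path
that follows the semiflow from $x_0$ to $X_1$ and then runs in $X_1$ to
$x_1$. Put $\gamma_j=\sigma^j\gamma_0$, and use these paths to identify
the homotopy groups of $W$ at the points $x_j$. The images $\Gamma_j$ of
$\pi_1(X_j)$ increase, with union $G_0$. Let $z_j\in G_0$ be the class of
$\bar e(\gamma_j)\gamma_j^{-1}$. On classes coming from $X_j$, with
$j\ge0$, the map $\bar e_*$ is the action of $w_j=z_0\cdots z_{j-1}$.
Therefore $\bar e_*$ is injective on all homotopy groups, and its image
contains a $G_0$-translate of every element. So it is enough to prove
that $\bar e_*$ is onto $G_0$.

The semiflow is a homotopy from the inclusion of $X_j$ to a map into
$X_{j+1}$. Its image under $\bar e$ has the same ends. Together they give
a map $\mu_j:X_j\times S^1\to W$ that extends the inclusion and carries
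$\{x_j\}\times S^1$ to $z_j$. Hence $z_j$ centralizes $\Gamma_j$. By
compactness and $\sigma$-invariance, there is $k\ge1$ such that every
$\mu_j$ has image in $W_{j+k}$. Thus $z_j\in\Gamma_{j+k}$, and $z_i$
commutes with $z_j$ whenever $|i-j|\ge k$.

We claim that all the $z_j$ commute. If not, then $z_0$ fails to commute
with some $z_a$, where $0<a<k$. Choose a prime $\ell$ dividing every $c$
for which $z_0^c$ commutes with $z_a$. Fix $q>\dim W$, and let $A$ be the
abelian group generated by the elements $y_i=z_{2ki}$, $0\le i<q$. The
element $z_{2ki+a}$ commutes with all these generators except $y_i$. So a
relation $\prod y_i^{c_i}=1$ forces $\ell\mid c_i$ for each $i$. Hence
there are homomorphisms $\xi_i:A\to\Z/\ell$ with $\xi_i(y_i)=1$ and
$\xi_i(y_j)=0$ for $j\ne i$.

Inductively we construct a map $(S^1)^i\to W_{2ki}$ taking the coordinate
circles to $y_0,\dots,y_{i-1}$. Given such a map, deform it into
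$X_{2ki}$, moving the base point along the paths $\gamma_j$. Then take
its product with $S^1$ and compose with $\mu_{2ki}$. The final map
$(S^1)^q\to W$ lifts to the cover of $W$ with group $A$. The cup product
of the classes $\xi_i$ on that cover pulls back to a generator of
$H^q((S^1)^q;\Z/\ell)$. This contradicts $q>\dim W$ and proves the claim.

Now let $g\in\Gamma_j$, and choose $i\ge j$ with
$w_j^{-1}gw_j\in\Gamma_i$. Then $\bar e_*(w_j^{-1}gw_j)$ is the conjugate
of $g$ by $w_iw_j^{-1}=z_j\cdots z_{i-1}$. This element centralizes
$\Gamma_j$, so $g$ is in the image of $\bar e_*$.
\end{proof}

For a marked equivalence $h:T(\ph)\to T(\psi)$, let $\tau(h)\in\Wh(\ph)$
be its Whitehead torsion, transported to the source.

\begin{prop}\label{torsion}
A cellular pointed map $\psi:Y\to Y$ is shift equivalent to $\ph$ in
$\HH$ if and only if there is a marked equivalence $h:T(\ph)\to T(\psi)$.
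In that case $h$ can be chosen with $\tau(h)\in\Nil(\ph)$. Every element
of $\Nil(\ph)$ is the torsion of such an $h$ for some $\psi$.
\end{prop}

\begin{proof}
A marked equivalence lifts to a pointed homotopy equivalence
$\hat h:\hat T(\ph)\to\hat T(\psi)$, with inverse $\hat h'$, such that
these maps and the two homotopies commute with $\delta$. Fix half-spaces
$U$ and $U'$. Each is the union of the lower translates of a compact set.
So for large $m$, the maps $\delta^m\hat h$ and $\delta^m\hat h'$ carry
$U$ and $U'$ into each other, and their composites are homotopic to
$\delta^{2m}$ within $U$ and $U'$. Hence $\ph$ and $\psi$ are shift
equivalent.

Conversely, let $r$ and $s$ form a shift equivalence. Replace $Y$ by the
reduced mapping cylinder of $r$, and apply the homotopy extension
property. This replaces $\psi$ by a conjugate map, which is harmless by
Theorem \ref{torus}. So we may assume that $X$ is a subcomplex of $Y$,
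that $r$ is the inclusion, and that $\psi|X=\ph$. Let
$h:T(\ph)\to T(\psi)$ be the inclusion.

The map $s$ and a homotopy $s\psi\simeq\ph s$ define a map
$h':T(\psi)\to T(\ph)$ with $h'|Y=s$ and $\theta h'\simeq\theta$. On $X$
we have $h'h=sr\simeq\ph^m$, and the semiflow shows that $\ph^m$ is
homotopic in $T(\ph)$ to the inclusion. By homotopy extension and Lemma
\ref{hh}, $h'h$ is a homotopy equivalence. Likewise so is $hh'$.
Therefore $h$ is a marked equivalence.

To compute $\tau(h)$, pass to the universal covers of a component of the
pair $(T(\psi),T(\ph))$. The relative cells of height at least $0$ span a
free $\Z[G_+]$-complex $D$, based by lifts of cells with heights in
$[0,p)$. Extending scalars to $\Z[G]$ gives the full relative chain
complex. The semiflow pushes every compact set above height $0$, so $D$
has the same homology as the full complex and is acyclic. Thus $\tau(h)$
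is the image of the torsion of $D$.

Reducing $D$ to $\Z[G_0]$ discards the cells of height at least $p$. Each
remaining cell $c$ at integer height $j$ is paired with the cell
$c\times(j,j+1)$, with incidence number $\pm1$. Filtering by height shows
that the reduced complex has zero torsion. Hence $\tau(h)\in\Nil(\ph)$.

For the last claim we treat each component of $T(\ph)$ separately. Choose
a vertex $x_0$ in a periodic component $X_0$ of $X$. Let $t\in G$ follow
the semiflow from $x_0$ for time $p$ and then return within $X_0$. Let
$\Gamma_0$ be the image of $\pi_1(X_0)$ in $G$, so that
$G_0=\bigcup_{j\ge0}t^j\Gamma_0t^{-j}$.

A class in the kernel defining $\Nil(\ph)$ is represented by an
invertible matrix $I-B$, where the entries of $B$ have only terms of
positive degree. Higman's trick replaces $I-B'-B_1B_2$ by
$\left(\begin{smallmatrix}I-B'&-B_1\\-B_2&I\end{smallmatrix}\right)$
without changing its class. Using it repeatedly, we may assume that all
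terms of $B$ have degree $p$. Conjugation by a power of $t$ does not
change the class in $\Wh(G)$. So we may further assume that the entries
of $B$ are integer combinations of elements of $t\Gamma_0$.

Let $B$ have size $q$. Form $Y$ by attaching $q$ two-spheres to $X$ at
each of the points $x_0,\ph(x_0),\dots,\ph^{p-1}(x_0)$. Extend $\ph$ to
$\psi$ by sending each family of spheres, except the last, identically
onto the next. Send the $i$th sphere of the last family to the
$\Z[\pi_1X_0]$-combination of the spheres at $x_0$ prescribed by the
$i$th row of $t^{-1}B$.

The inclusion $T(\ph)\to T(\psi)$ is an isomorphism on fundamental
groups. Its relative chain complex lies in degrees $2$ and $3$. After the
identity blocks are cancelled, its boundary matrix is $\pm(I-B)$. So the
inclusion is a marked equivalence whose torsion is $[I-B]$, up to a sign
fixed by convention. As $\Nil(\ph)$ is a group, every element occurs.
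\end{proof}

Let $\mathcal E(\ph)$ be the group of homotopy classes of marked
self-equivalences of $T(\ph)$. The composition formula
$\tau(he)=\tau(e)+e_*^{-1}\tau(h)$ shows that
\[
a\cdot e=\tau(e)+e_*^{-1}(a)
\]
defines an action of $\mathcal E(\ph)$ on the set $\Wh(\ph)$.

\begin{thm}\label{fiber}
The strong shift equivalence classes in $\HH$ contained in the shift
equivalence class of $\ph$ correspond bijectively to the orbits of
$\mathcal E(\ph)$ that meet $\Nil(\ph)$. In particular, if $\Nil(\ph)=0$
there is only one such class.
\end{thm}

\begin{proof}
Let $\psi$ be shift equivalent to $\ph$. The torsions of the marked
equivalences $T(\ph)\to T(\psi)$ form one orbit. By Proposition
\ref{torsion}, the orbits obtained in this way are exactly those meeting
$\Nil(\ph)$. Two maps $\psi$ and $\psi'$ give the same orbit if and only
if there are marked equivalences $h$ and $h'$ to their tori with
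$\tau(h)=\tau(h')$. This holds if and only if there is a simple marked
equivalence $T(\psi)\to T(\psi')$. Now apply Theorem \ref{torus}.
\end{proof}

For matrices over a ring $R$, Boyle and Schmieding \cite{BS} show that
the strong shift equivalence classes within a shift equivalence class
correspond to a quotient of $NK_1(R)$. They are obtained by adding
nilpotent matrices. The spheres in the proof of Proposition \ref{torsion}
play the part of those matrices.

\begin{cor}
Let $S$ be an isolated invariant set in $\R^n$, and suppose that one of
the following holds.
\begin{enumerate}
\item $h(S)$ is represented by a map on a finite complex whose components
have free, possibly trivial, fundamental groups.
\item $n\le2$.
\end{enumerate}
Then an isolated invariant set $S'$ in a Euclidean space is stably
related to $S$ if and only if $h(S')=h(S)$. In particular, for every $n$,
$h(S)=0$ if and only if $S$ is stably related to the empty set.
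\end{cor}

\begin{proof}
In case (1), each group $G$ has the form
$\langle\Gamma,t\mid t^{-1}gt=\alpha(g)\rangle$, where $\alpha$ is an
endomorphism of a finitely generated free group $\Gamma$. The ranks of
the groups $\alpha^j(\Gamma)$ are eventually constant. Since these groups
are Hopfian, $\alpha$ is injective on $\alpha^j(\Gamma)$ for large $j$.
Replacing $\Gamma$ by this subgroup does not change $G$. Thus $G$ is an
HNN extension of a free group along free subgroups. Such groups have zero
Whitehead group, by Waldhausen \cite[\S\S17, 19]{Wd}. The claim follows
from Theorems \ref{fiber} and \ref{complete}.

In case (2) we may stabilize and assume $n=2$. Passing to regular
neighborhoods, a polyhedral pair $(N,L)$ is homotopy equivalent to a pair
of compact planar surfaces with $L\subset\Int N$. So $N/L$ is equivalent
to a compact planar surface with some of its boundary circles collapsed
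to the base point. Capping off those circles gives planar surfaces or
spheres, and identifying finitely many points only adds free factors to
the fundamental groups. Hence (1) holds.

For the last statement, note that $h(S)=0$ means that $h(S)$ is
represented on a point, as is $h(\emptyset)$.
\end{proof}

The bound $n\le2$ is sharp.

\begin{thm}\label{example}
There are infinitely many isolated invariant sets of continuous maps in
$\R^3$ that have the same Conley index and pairwise different strong
indices. No two of them are related by continuation, even after
stabilization.
\end{thm}

\begin{proof}
Let $X=S^1\cup_4e^2$ be the Moore complex with fundamental group $\Z/4$,
pointed at the center of its $2$-cell. Let $\ph$ be the identity, so that
$T(\ph)=X\times S^1$.

By the Bass--Heller--Swan decomposition \cite[III.3.6]{Wb}, $\Nil(\ph)$
is isomorphic to $NK_1(\Z[\Z/4])$. This group is nonzero \cite{Wb2}; an
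explicit nonzero element is given in \cite{Sc}. It is therefore infinite,
since a nonzero $NK_1$ is never finitely generated \cite{Fa}.

A marked self-equivalence $e$ of $X\times S^1$ is homotopic to one that
preserves the projection to $S^1$. Cut $S^1$ into two arcs. Then $e$
restricts to a homotopy equivalence over each arc and over each of the
two endpoints. All these pieces have fundamental group $\Z/4$, whose
Whitehead group vanishes \cite[\S11]{Co}. By the sum theorem,
$\tau(e)=0$. So $\mathcal E(\ph)$ acts on $\Wh(\ph)$ through the finite
group $\operatorname{Aut}(\Z/4\times\Z)$, and its orbits are finite. By
Theorem \ref{fiber}, the maps $\psi$ built in Proposition \ref{torsion}
fall into infinitely many strong shift equivalence classes. Each of them
is defined on $X\vee S^2\vee\dots\vee S^2$, with the spheres attached at
a point $x_0$ of the $1$-skeleton.

It remains to realize each such $\psi$ in $\R^3$. In a solid torus
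$S^1\times D^2\subset\R^3$, consider
\[
Z_0=\{(w^4,uw):w\in S^1,\ 0\le u\le1\}.
\]
This is the mapping cylinder of the fourfold cover of the core circle.
Put $V=\{u\ge\frac12\}$, so that $Z_0/V=X$. Attach the required number of
small spheres at a point $x_0$ of the core, between the sheets of $Z_0$.
This gives a compact neighborhood retract $Z\subset\R^3$.

Define $f:Z\to Z$ on $Z_0$ by replacing $u$ with $\min(2u,1)$. The core
carries all of $\pi_1(X)$. So we may assume that $\psi$ maps the spheres
into the union of the core and the spheres, and we let $f$ equal $\psi$
on them. Since $f(V)\subset\Int_ZV$, the pair $(Z,V)$ is a filtration
pair for $f$ in $Z$. Its pointed space map is homotopic to $\psi$. Extend
$f$ to a neighborhood of $Z$ by composing with a retraction. By Lemma
\ref{thicken}, we obtain an isolated invariant set in $\R^3$ whose strong
index is the class of $\psi$. Its Conley index is the class of $\ph$, by
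Proposition \ref{torsion}. The last statement follows from Theorem
\ref{cont}.
\end{proof}

Stabilizing these maps gives examples in every dimension $n\ge3$.
Extending them to $\R^3$, smoothing them, and applying \eqref{henon} with
small $\ep$ and $\eta$ gives examples among diffeomorphisms of $\R^6$.

\end{document}
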